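\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{ntn}[thm]{Notation}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\TC}{TC}

\title[Balancedness, spectrum and complexity]{Balancedness, Spectrum and Complexity:\\ Arnoux--Rauzy Words and Beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the letter-balanced Arnoux--Rauzy words over any finite alphabet by the convergence of an explicit series computed from the generating sequence. The terms of this series also determine all continuous and all measurable eigenvalues, and so they decide weak mixing. We then find how complex an arbitrary uniformly factor-balanced word can be: the largest possible order of $\log p(n)$ is $n/(\log n\cdot\log\log n\cdots)$, up to a factor $\exp(O(\log^* n))$.
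\end{abstract}

\maketitle

\section{Introduction}

\textit{Arnoux--Rauzy words} \cite{AR} extend Sturmian words to an alphabet $\A$ of any size $d\ge2$. For $b\in\A$, let $\sigma_b$ be the substitution that fixes $b$ and sends every other letter $a$ to $ba$. Take a sequence of letters in which each letter occurs infinitely often, and split it into maximal runs as $b_0^{k_0}b_1^{k_1}\cdots$. The exponents $k_j$ are its \textit{weak partial quotients}. Put
\[\tau_j:=\sigma_{b_0}^{k_0}\circ\cdots\circ\sigma_{b_{j-1}}^{k_{j-1}}.\]
The words $\tau_j(b_j)$ converge to an infinite word $\bc$. An Arnoux--Rauzy word with this generating sequence is any infinite word $\bx$ having the same factors as $\bc$. (Using $ab$ in place of $ba$, as in \cite{Bow}, gives the same factors.)

Bowley \cite{Bow} recently proved that $\bx$ is uniformly factor-balanced exactly when $(k_j)$ is bounded, extending the ternary theorem of Espinoza, Popoli and Stipulanti \cite{EPS}. These papers leave two questions. Which Arnoux--Rauzy words are balanced, once uniformity is dropped \cite[\S5]{Bow}? And how complex can a uniformly factor-balanced word be, once we leave the Arnoux--Rauzy family \cite[\S2]{EPS}? We answer both.

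Let $\be_j\in\Z^\A$ be the vector of letter counts of $\tau_j(b_j)$, and let $q_j$ be the length of that word. They are computed by the integer recurrence \eqref{eq:rec} below. Define
\[\Delta_j:=k_j\Big(\be_j-\frac{q_j}{q_{j+1}}\,\be_{j+1}\Big),\qquad
\Gamma_p:=\Big\{\varphi\in\Z^\A:\ \sum_j|\langle\varphi,\Delta_j\rangle|^p<\infty\Big\}\quad(p=1,2).\]
Both lattices $\Gamma_p$ contain $\one=(1,\dots,1)$.

\begin{thm}\label{thm:main}
Let $\bx$ be any Arnoux--Rauzy word, with vector of letter frequencies $\bff$.
\begin{enumerate}
\item A letter $a$ is balanced in $\bx$ if and only if $\sum_j|\Delta_j(a)|<\infty$. Thus $\bx$ is letter-balanced, or equivalently factor-balanced, if and only if $\sum_j|\Delta_j|<\infty$.
\item The continuous eigenvalues of the subshift of $\bx$ are exactly the numbers $e^{2\pi i\langle\varphi,\bff\rangle}$ with $\varphi\in\Gamma_1$.
\item Its measurable eigenvalues are exactly the numbers $e^{2\pi i\langle\varphi,\bff\rangle}$ with $\varphi\in\Gamma_2$.
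\end{enumerate}
\end{thm}

\begin{cor}\label{cor:tori}
The maximal equicontinuous factor and the Kronecker factor of an Arnoux--Rauzy subshift are rotations of tori, of dimensions $\operatorname{rank}\Gamma_1-1$ and $\operatorname{rank}\Gamma_2-1$. In particular:
\begin{enumerate}
\item the subshift is weakly mixing if and only if $\Gamma_2=\Z\one$;
\item it has a minimal rotation of $\mathbb T^{d-1}$ as a topological factor if and only if $\bx$ is letter-balanced;
\item it has such a rotation as a measurable factor if and only if $\sum_j|\Delta_j|^2<\infty$.
\end{enumerate}
\end{cor}

Bowley also asks about weak partial quotients of linear growth. When the letters occur in cyclic order, our criterion gives two exact thresholds.

\begin{thm}\label{thm:cyclic}
Let $d\ge3$, let $b_j=j\bmod d$, and let $k_j=\gamma j+O(1)$ with $\gamma>0$. Set
\[\gamma_d:=\frac{4}{d-1}\sin^2\frac{\pi}{d-1}.\]
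Then $\bx$ is letter-balanced if and only if $\gamma<\gamma_d$. A minimal rotation of $\mathbb T^{d-1}$ is a measurable factor if and only if $\gamma<2\gamma_d$.
\end{thm}

We turn to the second question. For $y>1$, let $\log^*y$ be the number of times one must apply $\log$ to $y$ to reach a value at most $1$. Let
\[\Lambda(y):=\log y\cdot\log\log y\cdot\log\log\log y\cdots\]
be the product of those iterates that exceed $1$. Write $p(n)$ for the number of factors of length $n$ of a word.

\begin{thm}\label{thm:complexity}\leavevmode
\begin{enumerate}
\item For every uniformly factor-balanced word over a finite alphabet, there is a constant $K$ such that
\[\log p(n)\le K^{\log^*n}\,\frac{n}{\Lambda(n)}\qquad\text{for all }n\ge2.\]
\item There is a uniformly recurrent binary word, uniformly factor-balanced with constant $192$, such that
\[\log p(n)\ge 12^{-\log^*n}\,\frac{n}{\Lambda(n)}\qquad\text{for infinitely many }n,\]
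and $\log p(n)\ge\sqrt n/\log n$ for all large $n$.
\end{enumerate}
\end{thm}

For instance, $\log p(n)$ can exceed $n/(\log n\,(\log\log n)^2)$ infinitely often, yet it is always $o(n/(\log n\log\log n))$. So uniform balance excludes a whole range of subexponential growth rates.

\subsection{A little vocabulary}
We write $|u|_w$ for the number of occurrences of $w$ in $u$. A word $w$ is \textit{$C$-balanced} in $\bx$ if $\big||u|_w-|v|_w\big|\le C$ for all factors $u,v$ of $\bx$ with $|u|=|v|$. It is \textit{balanced} if this holds for some $C$. We call $\bx$ \textit{letter-balanced} if all letters are balanced, and \textit{factor-balanced} if all words are. It is \textit{uniformly factor-balanced} if a single $C$ works for all words. For Arnoux--Rauzy words the first two notions agree \cite{BC}.

The \textit{subshift} $X$ of an Arnoux--Rauzy word consists of the two-sided sequences with the same factors, and $S$ denotes the shift. It is minimal and has a unique invariant probability measure $\mu$. A number $\lambda$ is a \textit{measurable eigenvalue} if $F\circ S=\lambda F$ for some nonzero $F\in L^2(\mu)$, and a \textit{continuous eigenvalue} if $F$ can be taken continuous. These two groups of eigenvalues are dual to the Kronecker factor and to the maximal equicontinuous factor. \textit{Weak mixing} means that $1$ is the only measurable eigenvalue.

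We write $\chi(t)=e^{2\pi it}$, and $\|t\|$ for the distance from $t$ to $\Z$. Logarithms are natural.

\subsection{Background and motivation}
Arnoux--Rauzy words were expected to code rotations of tori, as Sturmian words code rotations of the circle. Cassaigne, Ferenczi and Zamboni \cite{CFZ} found unbalanced examples. Cassaigne, Ferenczi and Messaoudi \cite{CFM} then gave, on three letters, one sufficient condition for weak mixing and another for the existence of eigenvalues. On the positive side, almost every Arnoux--Rauzy word is balanced \cite{DHS} and codes a rotation \cite{BST1,BST2}. Sufficient conditions for balance appear in \cite{BCS,DHS,Bow}. To our knowledge, no necessary and sufficient condition on the generating sequence was known for balance or for weak mixing, even on three letters.

The contrast between a sum and a sum of squares in Theorem~\ref{thm:main} has a precedent in the theorem of Bressaud, Durand and Maass \cite{BDM} on linearly recurrent systems. Arnoux--Rauzy subshifts need not be linearly recurrent, since runs may be long and a letter may be absent for a long time. General eigenvalue criteria in terms of towers and $S$-adic expansions are given in \cite{DFM,BCE}.

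As for complexity, \cite{EPS} constructs a factor-balanced word of positive entropy. Its authors observe that all known uniformly factor-balanced words have linear complexity, and they ask whether superlinear growth is possible.

\subsection{Our approach}
The prefixes of $\bc$ have a digit expansion with no constraints between the digits. This gives an exact formula for the discrepancy. Under $\mu$, the digits come from a Markov chain that regenerates with probability at least $1/3$ at each run, whatever the generating sequence is. This is the source of the Eigenvalue Lemma (Lemma~\ref{lem:eig}, proved in \S\ref{sec:eig}). An induction on subalphabets then shows that every eigenvalue comes from the letter frequencies.

The upper bound in Theorem~\ref{thm:complexity} rests on the Descent Lemma (Lemma~\ref{lem:descent}, proved in \S\ref{sec:descent}). The idea is that balance forces distant blocks of a random factor to be correlated, and that these correlations remove entropy at every scale. For the lower bound we iterate a construction built on Levin's use of the Pascal matrix \cite{Lev}, in the form of the nested perfect necklaces of Becher and Carton \cite{BeC}.

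\section{Desubstitution and digits}\label{sec:digits}

\begin{ntn}
Let $\bv_j(a)$ be the vector of letter counts of $\tau_j(a)$, and put $h_j(a):=|\tau_j(a)|$. Thus $\be_j=\bv_j(b_j)$ and $q_j=h_j(b_j)$. Set $r_j:=k_jq_j$.
\end{ntn}

The vectors $\bv_0(a)$ form the standard basis, and
\begin{equation}\label{eq:rec}
\bv_{j+1}(b_j)=\bv_j(b_j),\qquad \bv_{j+1}(a)=\bv_j(a)+k_j\bv_j(b_j)\quad(a\ne b_j).
\end{equation}
So for every $j$ the vectors $\bv_j(a)$ form a basis of $\Z^\A$. If $i<j$ is the last index with $b_i=a$, then
\begin{equation}\label{eq:last}
\bv_j(a)=\be_i+\sum_{i<l<j}k_l\be_l.
\end{equation}

\begin{lem}\label{lem:lengths}
For all $j$ and $a$ we have $h_{j+1}(a)\ge q_j$, $q_{j+1}>r_j$, $r_{j+3}\ge2r_j$ and $h_j(a)\le 2q_j$.
\end{lem}
\begin{proof}
The first two bounds follow from \eqref{eq:rec}. They give $r_{j+3}\ge q_{j+3}\ge q_{j+1}+r_{j+2}\ge 2r_j$.

For the last bound, we claim that $h_j(a)\le h_j(a')+h_j(a'')$ whenever $a'\ne a''$. This holds for $j=0$. On passing to $j+1$, the left side grows by at most $r_j$ and the right side by at least $r_j$. Hence $h_j(a)\le h_j(b_j)+h_j(b_{j-1})=q_j+q_{j-1}\le2q_j$ for $j\ge1$. The case $j=0$ is trivial.
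\end{proof}

Write $\bc=\tau_j(\bc^{(j)})$, where $\bc^{(j)}$ is the limit word of $b_j^{k_j}b_{j+1}^{k_{j+1}}\cdots$. Let $\Pi_j$ be the set of letter-count vectors of the words $\tau_j(u)$, where $u$ runs over the prefixes of $\bc^{(j)}$. The next lemma is a form of the numeration of Justin and Pirillo \cite{JP}; see also \cite{DV}.

\begin{lem}\label{lem:prefix}
The set $\Pi_J$ consists of all finite sums $\sum_{j\ge J}\ell_j\be_j$ with integers $0\le\ell_j\le k_j$.
\end{lem}
\begin{proof}
Write $b=b_j$ and $k=k_j$. Every prefix of $\bc^{(j)}$ has the form $\sigma_b^k(u)b^\ell$, with $u$ a prefix of $\bc^{(j+1)}$ and $0\le\ell\le k$. Conversely, all these words are prefixes, because the image under $\sigma_b^k$ of any infinite word starts with $b^k$. Thus $\Pi_j=\Pi_{j+1}+\{0,\be_j,\dots,k_j\be_j\}$. Now iterate, noting that $0\in\Pi_j$ and that the nonzero elements of $\Pi_j$ tend to infinity with $j$.
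\end{proof}

A two-sided sequence in the subshift of $\bc^{(j)}$ splits uniquely into the words $b_j$ and $b_j^{k_j}a$ with $a\ne b_j$, and the cuts are determined locally. So every $y\in X$ splits into \textit{level-$j$ blocks} $\tau_j(a)$, each contained in a level-$(j+1)$ block. Consider the level-$j$ block that contains the origin. Let $c_j(y)$ be its letter, and let $t_j(y)\in[0,h_j(c_j))$ be the position of the origin in it. Let the \textit{digit} $\ell_j(y)\in[0,k_j]$ be the number of level-$j$ blocks that precede it in its level-$(j+1)$ block. These functions are continuous, and
\begin{equation}\label{eq:position}
t_J=\sum_{j<J}\ell_jq_j.
\end{equation}

Under any invariant measure, $t_J$ is uniform given $c_J$. It follows that the pairs $(c_j,\ell_j)$ form a Markov chain when $j$ is read downwards, with transitions depending only on $c_{j+1}$:
\begin{itemize}
\item if $c_{j+1}=b_j$, then $(c_j,\ell_j)=(b_j,0)$;
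\item if $c_{j+1}=a\ne b_j$, then each pair $(b_j,\ell)$ with $\ell<k_j$ has probability $q_j/h_{j+1}(a)$, and the remaining probability goes to $(a,k_j)$.
\end{itemize}
By Lemma~\ref{lem:lengths},
\begin{equation}\label{eq:doeblin}
\Pr(c_j=b_j\mid c_{j+1})\ge\frac{r_j}{r_j+2q_j}\ge\frac13.
\end{equation}
So two copies of the chain, started from different letters at level $J$, can be coupled to have the same letter at level $j$ with probability at least $1-(2/3)^{J-j}$.

Let $\mathcal P_J$ be the partition of $X$ according to $(c_J,t_J)$. These partitions increase with $J$. They generate the Borel sets modulo null sets, because $\min_ah_J(a)\to\infty$. The coupling shows that all invariant measures agree on them, which recovers unique ergodicity. In particular $\be_j/q_j\to\bff$. For $\varphi\in\R^\A$, define
\[\theta_j(\varphi):=\langle\varphi,\be_j-q_j\bff\rangle.\]

\begin{lem}\label{lem:lp}
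For $p=1,2$, the sequence $(k_j\theta_j(\varphi))_j$ lies in $\ell^p$ if and only if $(\langle\varphi,\Delta_j\rangle)_j$ does.
\end{lem}
\begin{proof}
We have $\langle\varphi,\Delta_j\rangle=r_j(\theta_j/q_j-\theta_{j+1}/q_{j+1})$. Since $r_j<q_{j+1}$, its absolute value is at most $k_j|\theta_j|+|\theta_{j+1}|$. Conversely, $\theta_j/q_j\to0$, so
\[k_j\theta_j=\sum_{i\ge j}\frac{r_j}{r_i}\langle\varphi,\Delta_i\rangle.\]
Here $r_j/r_i\le2^{-\lfloor(i-j)/3\rfloor}$ by Lemma~\ref{lem:lengths}, and Young's inequality applies.
\end{proof}

\section{Proofs of the main theorems}

\subsection{Balance and spectrum}
We postpone the proof of the following lemma to \S\ref{sec:eig}.

\begin{lem}[Eigenvalue Lemma]\label{lem:eig}
Let $\alpha\in\R$ and $\eta_j:=k_j\|q_j\alpha\|$. Then $\chi(\alpha)$ is a continuous eigenvalue if and only if $\sum\eta_j<\infty$. It is a measurable eigenvalue if and only if $\sum\eta_j^2<\infty$.
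\end{lem}

We must also identify the numbers $\alpha$ that can occur. The danger is that many small errors could add up to a nonzero integer while some letter is absent. The next lemma rules this out.

\begin{lem}\label{lem:winding}
If $k_j\|q_j\alpha\|\to0$, then $\alpha=\langle\varphi,\bff\rangle$ for some $\varphi\in\Z^\A$ such that $|\theta_j(\varphi)|=\|q_j\alpha\|$ for all large $j$.
\end{lem}
\begin{proof}
Let $\vartheta_j\in[-\frac12,\frac12)$ be congruent to $q_j\alpha$ modulo $1$. Put $K_0=0$ and $K_m=5(1+K_{m-1})$. Fix $\varepsilon>0$ with $(1+K_d)\varepsilon<\frac12$, and choose $j_0$ such that $k_j|\vartheta_j|\le\varepsilon$ for $j\ge j_0$. We claim that
\begin{equation}\label{eq:claimK}
\Big|\sum_{j\in I}k_j\vartheta_j\Big|\le K_m\varepsilon
\end{equation}
for every finite interval $I\subset[j_0,\infty)$ on which $b_j$ takes at most $m$ values.

For $m=1$ there is at most one term. Suppose that $m\ge2$ and that the letters used on $I=[j_1,j_3)$ form a set $\mathcal B$ of size $m$. Let $[j_1,j_2)$ be the shortest initial part of $I$ that uses all of $\mathcal B$. By induction, it contributes at most $(1+K_{m-1})\varepsilon$.

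For $j_2\le j\le j_3$ and $a\in\mathcal B$, let $i<j$ be the last index with $b_i=a$, and set
\[x_j(a):=\vartheta_i+\sum_{i<l<j}k_l\vartheta_l.\]
This sum avoids the letter $a$, so $|x_j(a)|\le(1+K_{m-1})\varepsilon<\frac12$ by induction. By \eqref{eq:last}, $x_j(a)\equiv h_j(a)\alpha\pmod1$. Hence $x_j(b_j)=\vartheta_j$ for $j_2\le j<j_3$. For such $j$ the value at $b_j$ does not change on passing to $j+1$, while each of the other $m-1$ values grows by $k_j\vartheta_j$. Therefore
\[(m-1)\sum_{j_2\le j<j_3}k_j\vartheta_j=\sum_{a\in\mathcal B}\big(x_{j_3}(a)-x_{j_2}(a)\big).\]
So $[j_2,j_3)$ contributes at most $4(1+K_{m-1})\varepsilon$, which proves \eqref{eq:claimK}.

Since $\varepsilon$ is arbitrary, \eqref{eq:last} and \eqref{eq:claimK} show that $\|h_j(a)\alpha\|\to0$ for every $a$. Let $n_j(a)$ be the integer nearest to $h_j(a)\alpha$. As $k_j\vartheta_j\to0$ too, the integers $n_j(a)$ satisfy the recurrence \eqref{eq:rec} for large $j$. The $\bv_j(a)$ form a basis of $\Z^\A$, so there is $\varphi\in\Z^\A$ with $n_j(a)=\langle\varphi,\bv_j(a)\rangle$ for all large $j$. Then $\alpha=\lim\langle\varphi,\be_j\rangle/q_j=\langle\varphi,\bff\rangle$, and $\theta_j(\varphi)=n_j(b_j)-q_j\alpha$.
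\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\varphi$ be the indicator vector of the letter $a$. By Lemma~\ref{lem:prefix}, the discrepancies $|u|_a-|u|\,\bff(a)$ of the prefixes $u$ of $\bc$ are exactly the finite sums $\sum\ell_j\theta_j(\varphi)$ with $0\le\ell_j\le k_j$. This set has diameter $\sum k_j|\theta_j(\varphi)|$. A letter is balanced if and only if its discrepancy is bounded \cite[Proposition~7]{Ada}, so Lemma~\ref{lem:lp} gives (1).

If $\varphi\in\Gamma_p$ and $\alpha=\langle\varphi,\bff\rangle$, then $\|q_j\alpha\|\le|\theta_j(\varphi)|$. Hence $(k_j\|q_j\alpha\|)\in\ell^p$ by Lemma~\ref{lem:lp}. Conversely, if $(k_j\|q_j\alpha\|)\in\ell^p$, then Lemmas~\ref{lem:winding} and~\ref{lem:lp} give $\alpha=\langle\varphi,\bff\rangle$ with $\varphi\in\Gamma_p$. Parts (2) and (3) now follow from Lemma~\ref{lem:eig}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tori}]
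Suppose that $\varphi\in\Gamma_2$ and $\langle\varphi,\bff\rangle\in\Z$. Subtracting a multiple of $\one$, we may assume $\langle\varphi,\bff\rangle=0$. The integers $\langle\varphi,\be_j\rangle=\theta_j(\varphi)$ are then square-summable, so they vanish for large $j$. By \eqref{eq:last}, $\varphi$ vanishes on a basis, and so $\varphi=0$.

Thus the two eigenvalue groups are isomorphic to the free abelian groups $\Gamma_p/\Z\one$. Finally, $\Gamma_p$ is the set of integer points of a linear subspace, so it has rank $d$ only when it equals $\Z^\A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cyclic}]
Put $m=d-1$ and $V=\bff^\perp$. For $\varphi\in V$ write
\[x_j(a)=\langle\varphi,\bv_j(a)\rangle,\qquad s_j=k_jx_j(b_j)=k_j\theta_j(\varphi),\qquad Y_j=(s_{j-m},\dots,s_{j-1}).\]
We will show that the linear map $\varphi\mapsto Y_j$ has norm $\asymp j^{-\gamma_d/\gamma}$. By Lemma~\ref{lem:lp}, $\sum|\Delta_j|^p$ then converges exactly when $p\gamma_d>\gamma$, which proves the theorem.

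We have $\bff=\sum_a\mu(c_{j+1}=a,\,t_{j+1}=0)\,\bv_{j+1}(a)$. So the numbers $x_{j+1}(a)$ are neither all positive nor all negative. These numbers are $s_j/k_j$ and $x_j(a)+s_j$ for $a\ne b_j$. It follows that
\[|s_j|\le\max_{a\ne b_j}|x_j(a)|\le|Y_j|_1,\]
where the second inequality comes from \eqref{eq:last}. In particular $Y_j=0$ forces $\varphi=0$, so $\varphi\mapsto Y_j$ is an isomorphism from $V$ to $\R^m$. Also $s_j,s_{j+1},s_{j+2}=O(|Y_j|)$.

By \eqref{eq:last} again,
\[s_{j-m+1}+\dots+s_j=\frac{s_{j+1}}{k_{j+1}}-\frac{s_{j-m}}{k_{j-m}}.\]
Subtracting two consecutive instances gives $s_{j+1}=s_{j-m+1}+O(|Y_j|/j)$. With $\varepsilon_j=1/(\gamma j)$, we obtain
\[s_j=-s_{j-1}-\dots-s_{j-m+1}+\varepsilon_j(s_{j-m+1}-s_{j-m})+O(|Y_j|/j^2).\]
Thus $Y_{j+1}=(A(\varepsilon_j)+O(j^{-2}))Y_j$, where $A(\varepsilon)$ is the companion matrix of
\[t^m+\dots+t-\varepsilon(t-1).\]

At $\varepsilon=0$ the roots are simple: they are $0$ and the $m$th roots of unity $\zeta\ne1$. The root near $\zeta$ equals $\zeta\,(1-\varepsilon|1-\zeta|^2/m+O(\varepsilon^2))$. So for small $\varepsilon$ we can write $A(\varepsilon)=P(\varepsilon)D(\varepsilon)P(\varepsilon)^{-1}$, with $P$ smooth and $D$ diagonal. The largest entries of $D(\varepsilon)$ come from $\zeta=e^{\pm2\pi i/m}$ and have modulus $1-\gamma_d\varepsilon+O(\varepsilon^2)$.

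Since $\varepsilon_{j+1}-\varepsilon_j=O(j^{-2})$, the vectors $P(\varepsilon_j)^{-1}Y_j$ evolve by matrices $D(\varepsilon_j)+O(j^{-2})$. The errors are summable. So, starting from a large enough index, the product of these matrices differs from $\prod_{i<j}D(\varepsilon_i)$ by at most half the norm of the latter. That norm is $\asymp j^{-\gamma_d/\gamma}$.
\end{proof}

\subsection{The complexity cannot be larger}
For a word with complexity $p$, put $g(n):=\log p(n)/n$. Since $\log p$ is subadditive and nondecreasing, for $n'\le n$ we have $g(n)\le2g(n')$, and $g(n)\le g(n')$ if $n'$ divides $n$. The following lemma is proved in \S\ref{sec:descent}.

\begin{lem}[Descent Lemma]\label{lem:descent}
For every uniformly factor-balanced word there is a constant $K$ with the following property. If $N$ is a large enough power of $2$, and $m$ is the largest power of $2$ not exceeding $\sqrt{\log N}$, then
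\[g(N)\le\frac{K}{\log N}\Big(g(m)+(\log N)^{-1/4}\Big).\]
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:complexity}(1)]
The function $\Lambda$ is continuous and nondecreasing, and $\Lambda(y)=\log y\cdot\Lambda(\log y)$ for $y\ge e$. The derivative of $\log\Lambda(y)$ with respect to $\log y$ is at most $1+e^{-1}+e^{-2}+\dots<2$. Hence $\Lambda(2y)\le4\Lambda(y)$, and therefore $\Lambda(y)\le8\Lambda(\sqrt y)$ for $y\ge e^2$. In the setting of Lemma~\ref{lem:descent}, this gives $\Lambda(\log N)\le32\Lambda(m)$. We also have $\log^*m\le\log^*N-1$.

We show by induction over powers of $2$ that $g(N)\le K_1^{\log^*N}/\Lambda(N)$. Choose $K_1\ge\max(33K,1)$ large enough to cover small $N$. For large $N$ we have $(\log N)^{-1/4}\le1/\Lambda(\log N)$, so
\[g(N)\le\frac{K\,(32K_1^{\log^*N-1}+1)}{\log N\cdot\Lambda(\log N)}\le\frac{K_1^{\log^*N}}{\Lambda(N)}.\]
Passing from a general $n$ to the largest power of $2$ not exceeding it costs a factor of at most $8$.
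\end{proof}

\subsection{The complexity can be this large}
Let $M_0=2$ and $M_{k+1}=2^{M_k}$. Fix $k$ and write $M=M_k$. For $c\in\Z/2^M\Z$ with binary digits $c_0,\dots,c_{M-1}$ (least significant first), define the \textit{row} $r(c)\in\{0,1\}^M$ by
\[r(c)_t=\sum_{i<M}c_i\binom ti\bmod2\qquad(0\le t<M).\]
Let $r'(c)$ be $r(c)$ with its last letter flipped. The next lemma is essentially Levin's \cite{Lev,BeC}.

\begin{lem}\label{lem:pascal}
Fix $0\le a<M$ and $1\le\ell\le M$, and fix one of the four words
\[r(c)r(c),\qquad r(c)r'(c),\qquad r'(c)r(c),\qquad r(c)r(c+1).\]
As $c$ runs through an interval $[j2^\ell,(j+1)2^\ell)$, the factor of length $\ell$ at position $a$ takes every value in $\{0,1\}^\ell$ exactly once.
\end{lem}
\begin{proof}
Since $M$ is a power of $2$, the formula for $r(c)_t$ is $M$-periodic in $t$. So it describes the whole first word. Successive differences of rows turn the matrix $\big(\binom{a+t}{i}\big)_{0\le t,i<\ell}$ into the unitriangular matrix $\big(\binom a{i-t}\big)$. This settles the first word. The second and third differ from it by fixed flips.

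For the fourth, the prefix of length $\ell'$ of $r(c)$ is a bijective function of $c\bmod2^{\ell'}$. Hence the prefix of length $\ell'$ of $r(c+1)$ is obtained from it by a fixed permutation of $\{0,1\}^{\ell'}$. This reduces the fourth case to the first.
\end{proof}

We hide one bit in the location of the flipped row. Define two \textit{gadgets},
\[G(c,0)=r(c)\,r'(c)\,r(c)\,r(c),\qquad G(c,1)=r(c)\,r(c)\,r'(c)\,r(c).\]
For $y\in\{0,1\}^\Z$, let $\Phi_k(y)$ be the sequence that has $G(i\bmod2^M,y_i)$ on the interval $[4Mi,4M(i+1))$ for each $i$. The maps $\Phi_k$ are continuous and injective. By compactness, there are sequences $y^{(k)}$ with $y^{(k)}=\Phi_k(y^{(k+1)})$ for all $k\ge0$. Our word is the restriction of $y^{(0)}$ to the nonnegative positions.

A \textit{level-$k$ pattern} is a residue $a$ modulo $M_k$ together with a nonempty word $u$. Its \textit{occurrence set} consists of the positions $t\equiv a\pmod{M_k}$ at which $u$ occurs in $y^{(k)}$. Call a subset of $\Z$ \textit{even} if, for some partition of $\Z$ into intervals of equal length, it has exactly one point in each interval. This property is preserved by the maps $i\mapsto Qi+t$ with $Q\ge1$.

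\begin{lem}\label{lem:even}
The occurrence set of any pattern is a disjoint union of at most $32$ even sets.
\end{lem}
\begin{proof}
Let $(a,u)$ be a level-$k$ pattern, and write $M=M_k$.

Suppose first that $|u|\le M$, so that an occurrence lies within two consecutive rows. Whatever the hidden bit is, the four pairs of consecutive rows that begin in a given gadget are the four words of Lemma~\ref{lem:pascal}, in some order. Each of these four types contributes exactly one occurrence to every aligned group of $2^{|u|}$ gadgets. We get four even sets.

For longer $u$ we use the following observation. Consider the occurrences at positions $4Mi+t$, where $t\in[0,4M)$ and $i\bmod2^M$ are fixed. Each gadget that $u$ meets imposes a condition on its own bit alone. This condition is impossible, or fixes the bit, or is vacuous, and only the two end gadgets can give a vacuous condition. So, provided some bit is fixed, these occurrences form the empty set or an affine image of the occurrence set of one level-$(k+1)$ pattern. The length of that pattern is at most the number of gadgets met.

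Suppose next that $M<|u|<8M$. Split the occurrences according to $t$ (four choices) and the bit $y_i^{(k+1)}$ (two choices). In each class, the first $M$ letters of $u$ determine $i\bmod2^M$ by Lemma~\ref{lem:pascal}. At most $3\le M_{k+1}$ gadgets are met. By the observation and the first case, each class consists of at most four even sets.

Finally, suppose that $|u|\ge8M$. The first letters of successive rows read $\cdots00001111\cdots$, and $u$ covers at least five whole rows. So the pattern determines $t$. It also covers a whole gadget, whose first row determines $i\bmod2^M$. By the observation, we may pass to a single level-$(k+1)$ pattern of length at most $|u|/(4M)+2<|u|$. Induction on $|u|$, over all levels at once, completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complexity}(2)]
Since $M_0=2$, the occurrences of any word in $y^{(0)}$ form a disjoint union of at most $64$ even sets. An even set has bounded gaps, and its counts in two intervals of equal length differ by at most $3$. This gives uniform recurrence and the constant $192$.

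Put $Q_k=\prod_{j<k}4M_j$. The block of $y^{(0)}$ on $[Q_ki,Q_k(i+1))$ is a function of $i\bmod M_k$ and $y_i^{(k)}$, and it is injective in the second variable. Every binary word of length $M_k$ occurs as a row of $y^{(k)}$ at a nonnegative position. Therefore
\begin{equation}\label{eq:many}
p(\ell Q_k)\ge2^\ell\qquad(1\le\ell\le M_k).
\end{equation}

Take $n=M_kQ_k$ with $k\ge1$. Since $\log(M_{i+1}/2)\ge M_i/2$ for $i\ge1$, the $j$th iterated logarithm of $n$ is at least $M_{k-j}/2>1$ for $j<k$. Hence $\log^*n\ge k$ and $Q_k\le8^k\Lambda(n)$. By \eqref{eq:many},
\[\log p(n)\ge\frac{n\log2}{Q_k}\ge12^{-\log^*n}\frac n{\Lambda(n)}.\]

Now let $n$ be any large integer, with $Q_k\le n<Q_{k+1}$. By \eqref{eq:many}, $\log_2p(n)$ is at least $M_{k-1}$ and at least $n/(4Q_k)$. So it is at least their geometric mean $\sqrt{n/(16Q_{k-1})}$. For large $k$ we have $Q_{k-1}\le M_{k-2}^{3/2}\le(\log_2n)^{3/2}$, which gives $\log p(n)\ge\sqrt n/\log n$.
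\end{proof}

\section{Proof of the Eigenvalue Lemma}\label{sec:eig}

Let $\vartheta_j\in[-\frac12,\frac12)$ be congruent to $q_j\alpha$ modulo $1$, so that $\eta_j=k_j|\vartheta_j|$.

\subsection{Small errors give eigenfunctions}
Suppose that $\sum\eta_j^2<\infty$, and set $\xi_j=\vartheta_j(\ell_j-\E\ell_j)$. For $j<J$, the coupling from \eqref{eq:doeblin} gives
\[\big|\E(\xi_j\mid c_J,\ell_J)\big|\le(2/3)^{J-j-1}\eta_j,\qquad\text{so}\qquad|\E\xi_j\xi_J|\le(2/3)^{J-j-1}\eta_j\eta_J.\]
Hence $\sum\xi_j$ converges in $L^2$.

By \eqref{eq:position}, the function $F_J=\chi(\sum_{j<J}\xi_j)$ is a constant multiple of $\chi(\alpha t_J)$. So $F_J\circ S=\chi(\alpha)F_J$ except where $t_J=h_J(c_J)-1$. This exceptional set has measure tending to $0$, so the limit of the $F_J$ is an eigenfunction.

If $\sum\eta_j<\infty$, the convergence is uniform, and the eigenfunction is continuous.

\subsection{Continuous eigenfunctions give small errors}
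Suppose that $\chi(\alpha)$ has a continuous eigenfunction $F$. By minimality we may assume $|F|=1$. Let $t=\sum_{j\ge J}\ell_jq_j$ be any finite sum with $0\le\ell_j\le k_j$. By Lemma~\ref{lem:prefix}, a level-$J$ block of $\bc$ starts at position $t$. So $\bc$ has the same $q_{J-1}$ letters at position $t$ as at position $0$.

Extend $\bc$ to a point of $X$, and compare the values of $F$ at the midpoints of these two occurrences. By uniform continuity, once $J$ is large we have $\|\alpha t\|<\frac18$ for all such $t$. In particular, $|\vartheta_j|<\frac18$ for $j\ge J$.

Now add up the positive $\vartheta_j$ with $j\ge J$ one at a time, using each of them $k_j$ times. The running total moves in steps smaller than $\frac18$ and stays within $\frac18$ of $\Z$. So it never exceeds $\frac18$. The same holds for the negative terms, and thus $\sum\eta_j<\infty$.

\subsection{Measurable eigenfunctions give small errors}
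Call $j\ge1$ \textit{exceptional} if $k_j=1$, $k_{j-1}\ge2$ and $b_{j+1}=b_{j-1}$. In that case $q_{j+1}=q_j+q_{j-1}$, so $\eta_j\le\eta_{j-1}+\eta_{j+1}$. Moreover, neither $j-1$ nor $j+1$ is exceptional. So it suffices to sum $\eta_j^2$ over the other indices.

Let $\mathcal G_j$ be the event that $c_{j+1}=b_{j+1}$ and $c_{j-1}=b_{j-1}$. It has probability at least $\frac19$ by \eqref{eq:doeblin}. Put
\[\Psi_j:=\E\big(\chi(\alpha(t_{j+1}-t_{j-1}))\mid c_{j+1},c_{j-1}\big).\]

\begin{claim}\label{cl:local}
There is an absolute constant $c>0$ such that, if $j\ge1$ is not exceptional, then $|\Psi_j|\le1-c\min(1,\eta_j^2)$ on $\mathcal G_j$.
\end{claim}
\begin{proof}
Given $\mathcal G_j$, the variable $t_{j+1}-t_{j-1}$ is uniform on the starting positions of the level-$(j-1)$ blocks with letter $b_{j-1}$ in
\[\tau_{j+1}(b_{j+1})=\tau_j(b_j)^{k_j}\,\tau_j(b_{j+1}).\]
Each copy of $\tau_j(b_j)$ begins with $k_{j-1}$ such blocks and has no others. The same holds for $\tau_j(b_{j+1})$, unless $b_{j+1}=b_{j-1}$, in which case it is a single such block.

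So if $k_j\ge2$, at least half of the positions split into arithmetic progressions of length $k_j$ and difference $q_j$. If $k_j=1$ and $j$ is not exceptional, all positions split into pairs at distance $q_j$. With $L=\max(k_j,2)$, it follows that
\[1-|\Psi_j|\ge\frac12\Big(1-\Big|\frac1L\sum_{\ell<L}\chi(\ell\vartheta_j)\Big|\Big).\]
The average has modulus $|\sin\pi L\vartheta_j|/(L|\sin\pi\vartheta_j|)$, which is at most $\frac12$ if $L|\vartheta_j|\ge1$. Otherwise, expand its squared modulus and apply $1-\cos2\pi x\ge8x^2$, valid for $|x|\le\frac12$, to the pairs with $|\ell-\ell'|\le L/2$. This shows that the right side is at least a constant times $(L\vartheta_j)^2$.
\end{proof}

Let $F$ be an eigenfunction for $\chi(\alpha)$. By ergodicity we may assume $|F|=1$. The martingale $F_J=\E(F\mid\mathcal P_J)$ converges to $F$ in $L^1$. The eigenvalue equation shows that $F_J=\chi(\alpha t_J)\,\omega_J(c_J)$ for some function $\omega_J$ with $|\omega_J|\le1$. So for large $J$ and all $J'>J$ we have $|\E F_{J'}\overline{F_J}|\ge\frac{17}{18}$.

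Take $J'\equiv J\pmod2$ and condition on $c_J,c_{J+2},\dots,c_{J'}$. Let $j$ range over $J+1,J+3,\dots,J'-1$. By the Markov property, the increments $t_{j+1}-t_{j-1}$ are conditionally independent. Put $w_j=c\min(1,\eta_j^2)$ for nonexceptional $j$, and $w_j=0$ otherwise. Let $W=\sum_jw_j$. Claim~\ref{cl:local} and the convexity of $y\mapsto e^{-y}$ on $[0,W]$ give
\[\frac{17}{18}\le\E\prod_j|\Psi_j|\le\E\exp\Big(-\sum_jw_j\one_{\mathcal G_j}\Big)\le1-\frac{1-e^{-W}}9.\]
Hence $W\le\log2$, whatever $J'$ is. Using both parities of $J$, we conclude that $\sum\eta_j^2<\infty$. \qed

\section{Proof of the Descent Lemma}\label{sec:descent}

\subsection{Outline}
Fix a word over $d\ge2$ letters in which every word is $C$-balanced, where $C\ge1$. In this section $c$ denotes positive constants. They, and all implied constants, depend only on $C$ and $d$. We assume throughout that $N$ is large.

We cut a random factor of length about $N$ into blocks of length $T$, and we follow the average entropy per letter $\rho(T)$ as $T$ grows. A block is almost determined by the numbers of occurrences of short words in it. In \S\ref{ss:layers} we sort these words into layers and show that deep layers carry little entropy. Balance forces the counts in different blocks to compensate for one another. In \S\ref{ss:gain} we turn this into a decrease of $\rho$, and in \S\ref{ss:down} we add up the decreases.

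Put $\beta=g(m)+(\log N)^{-1/4}$. Let $n$ be the power of $2$ in $[(\log N)^4,2(\log N)^4)$, and let $\mathbf u$ be a uniformly random factor of length $N+n$. For a power of two $T\in[\sqrt N,N]$, let $B_i$ be the part of $\mathbf u$ on $[iT,(i+1)T+n)$, and define
\[\rho(T):=\frac1N\sum_{0\le i<N/T}H(B_i),\]
where $H$ is Shannon entropy. Then $\rho(T)\le2\log d$ and $\rho(N)\ge g(N)$.

We use the \textit{total correlation}
\[\TC(\xi_1,\dots,\xi_R):=\sum_iH(\xi_i)-H(\xi_1,\dots,\xi_R).\]
It is the relative entropy of the joint law with respect to the product of the marginals. So it is nonnegative, and it does not increase when a function is applied to each variable. If we group the blocks $R$ at a time, then $N(\rho(T)-\rho(RT))$ is the sum of the total correlations of the groups. In particular, $\rho$ is nonincreasing.

\subsection{Most counts bring no news}\label{ss:layers}
Fix $T$. Call a word \textit{frequent} if an occurrence of it starts in all but finitely many intervals of $T$ positions, and \textit{rare} otherwise. The empty word is frequent. Factors of frequent words are frequent, and there are at most $T$ frequent words of each length. By balance, a rare word starts at most $C$ times in any interval of $T$ positions.

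For $\delta=m,2m,4m,\dots,n$, let $\mathcal W_\delta$ be the set of nonempty factors of length at most $n$ that become frequent (possibly empty) when their first letter and their last $\delta$ letters are deleted. These sets increase with $\delta$ and are closed under taking nonempty factors. The set $\mathcal W_n$ contains all nonempty factors of length at most $n$, and
\begin{equation}\label{eq:size}
|\mathcal W_\delta|\le8dn^2Tp(\delta).
\end{equation}
\textit{Layer $m$} is $\mathcal W_m$, and \textit{layer $\delta$} is $\mathcal W_\delta\setminus\mathcal W_{\delta/2}$ for $\delta>m$. Order the words by layer, and by length within a layer, breaking ties arbitrarily. The layer of a factor does not depend on its first or last letter.

Let $U_i$ consist of the first $n$ and the last $n$ letters of $B_i$. Let $Z_{iw}$ count the occurrences of $w$ that start among the first $T$ positions of $B_i$. Let $\mathcal F_{iw}$ consist of $U_i$ and all $Z_{iv}$ with $v$ earlier than $w$. Define
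\[E_\delta:=\frac1N\sum_i\ \sum_{w\text{ in layer }\delta}H(Z_{iw}\mid\mathcal F_{iw}).\]
Once all counts are known, each of the first $T/n$ segments of length $n$ in $B_i$ is one of at most $T$ known words. The chain rule therefore gives
\begin{equation}\label{eq:chain}
\sum_\delta E_\delta\le\rho(T)\le\sum_\delta E_\delta+\frac{2n\log d}T+\frac{\log T}n.
\end{equation}

Call $w$ \textit{active} in $B_i$ if the realized value of $\mathcal F_{iw}$ does not determine $Z_{iw}$. Set $A:=10C^2d^2$.

\begin{claim}\label{cl:active}
In each block, layer $m$ has at most $dnT$ active words. For $\delta>m$, layer $\delta$ has at most $AT/\delta$ active words, and $E_\delta\le A/\delta$.
\end{claim}
\begin{proof}
If $w=w'b$ is active, then $w'$ is empty or $Z_{iw'}>0$. This gives the first bound.

Let $\delta>m$, and let $w=azb$ lie in layer $\delta$, where $a$ and $b$ are letters. Then $z=uv$ with $u$ rare and $|v|=\delta/2-1$. Suppose that $z$ is neither a prefix nor a suffix of $B_i$, which can be read from $U_i$. All factors of the form $a'z$ or $zb'$ come before $w$. So $\mathcal F_{iw}$ determines the row and column sums of the matrix $(|B_i|_{a'zb'})_{a',b'}$. If only one row or only one column is nonzero, these sums determine the matrix, and hence $Z_{iw}$. (This is the principle behind reconstructing a string from its factor counts \cite{Ukk}.)

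So if $w$ is active, then two occurrences of $z$ in $B_i$ have different left neighbours and different right neighbours. In other words, $z$ occupies a maximal interval $J$ on which $B_i$ agrees with its shift by some $s\ne0$. Let $t$ be one of the last $\delta/2$ positions of $J$. The shortest rare word ending at $t$ lies inside $J$, so it also ends at $t+s$.

Since $|B_i|\le2T$, there are at most $2T$ positions $t$, and each admits at most $2C$ such shifts $s$. The pair $(t,s)$ determines $J$. Hence there are at most $8CT/\delta$ such words $z$. Prefixes and suffixes of $B_i$ add at most $2n\le2T/\delta$ more. So at most $10Cd^2T/\delta$ words of the layer are active. By balance each $Z_{iw}$ takes at most $C+1$ values, and $\log(C+1)\le C$. This bounds $E_\delta$.
\end{proof}

\subsection{What one layer gains}\label{ss:gain}
We need two elementary estimates.

\begin{claim}\label{cl:prob}\leavevmode
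\begin{enumerate}
\item If $Z$ takes finitely many integer values and $\lambda\ge1$, then $H(Z)\le4\lambda\Var Z+4e^{-\lambda}$.
\item Let $\xi_1,\dots,\xi_R$ take finitely many real values. Suppose that, for each interval $I$, the values of $\sum_{i\in I}\xi_i$ lie within $C$ of one another. Then
\[\TC(\xi_1,\dots,\xi_R)\ge\frac1{13C^2}\sum_i\Var\xi_i-1.\]
\end{enumerate}
\end{claim}
\begin{proof}
(1) Let $k_0$ be an integer nearest to $\E Z$, so that $|Z-k_0|\le(Z-k_0)^2\le4(Z-\E Z)^2$. Apply Gibbs' inequality with the law proportional to $e^{-\lambda|k-k_0|}$, whose normalizing sum is at most $1+4e^{-\lambda}$.

(2) Centre the variables. Then all interval sums have absolute value at most $C$ almost surely. So $\TC\ge-\log\pi$, where $\pi$ is the probability of this event for independent variables with the same marginals. Each variance is at most $C^2/4$. We can therefore find at least $\sum_i\Var\xi_i/(13C^2)-1$ disjoint intervals, each with total variance at least $12C^2$.

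On one such interval we use Kolmogorov's argument. Stop the independent partial sums when their absolute value first exceeds $C$. The stopped sum has second moment at most $4C^2$. This moment is at least $12C^2$ times the probability that they never exceed $C$. So that probability is at most $\frac13<e^{-1}$. Multiplying over the intervals proves (2).
\end{proof}

For a layer $\delta$, let $R_\delta$ be the least power of $2$ that is at least $8dn^3p(\delta)$. Since $m$ divides $\delta$, we have $\log p(\delta)\le\beta\delta$. Also $\beta\delta\ge\frac12(\log N)^{1/4}$. Hence
\begin{equation}\label{eq:cost}
\log R_\delta\le2\beta\delta.
\end{equation}

\begin{claim}\label{cl:gain}
Suppose that layer $\delta$ has at most $\nu T$ active words in each block, and that $R_\delta T\le N$. Then for all $\lambda\ge1$,
\[\rho(T)-\rho(R_\delta T)\ge\frac{E_\delta-4\nu e^{-\lambda}}{52C^2\lambda}-\frac1n.\]
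\end{claim}
\begin{proof}
Consider one group of $R_\delta$ consecutive blocks, and let $i$ range over it. Put $\mathcal F_w=(\mathcal F_{iw})_i$, and
\[I_w=\sum_iH(Z_{iw}\mid\mathcal F_{iw}),\qquad I_w'=\sum_iH(Z_{iw}\mid\mathcal F_w),\qquad I_w''=H\big((Z_{iw})_i\mid\mathcal F_w\big).\]
Then $I_w\ge I'_w\ge I''_w$. Replace each block by $U_i$ and its counts, and apply the chain rule. This shows that the total correlation of the group is at least $\sum_w(I_w-I_w'')$. All terms are nonnegative, so we may keep only layer $\delta$.

For an interval $I$ of blocks, $\sum_{i\in I}Z_{iw}$ counts the occurrences of $w$ in a factor of fixed length. By balance, Claim~\ref{cl:prob}(2) applies conditionally on $\mathcal F_w$. Let $V_w=\E\sum_i\Var(Z_{iw}\mid\mathcal F_w)$, and let $a_w$ be the expected number of blocks of the group in which $w$ is active. Inactive blocks contribute nothing to $I'_w$, so Claim~\ref{cl:prob} gives
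\[I_w'-I_w''\ge\frac{V_w}{13C^2}-1,\qquad I'_w\le4\lambda V_w+4e^{-\lambda}a_w.\]
Since $52C^2\lambda\ge1$, it follows that
\[I_w-I_w''\ge\frac{I_w-4e^{-\lambda}a_w}{52C^2\lambda}-1.\]
Sum over the layer and over the $N/(R_\delta T)$ groups, and divide by $N$. By \eqref{eq:size}, the terms $-1$ contribute at most $1/n$ in absolute value.
\end{proof}

\subsection{The way down}\label{ss:down}
Let $K\ge128A$ be a constant to be chosen, and suppose that $g(N)>K\beta/\log N$. Then for all $T$,
\begin{equation}\label{eq:floor}
\rho(T)>K\beta/\log N>(\log N)^{-5/4}.
\end{equation}
Take $T\le N^{3/4}$, and write $\rho=\rho(T)$ and $D=16A/\rho$. By \eqref{eq:chain} and \eqref{eq:floor}, $\sum_\delta E_\delta\ge\rho/2$. By Claim~\ref{cl:active}, the layers with $\delta>\max(m,D)$ contribute at most $2A/D=\rho/8$. One of the following two cases must therefore hold.

\textit{Case 1: $E_m\ge\rho/4$.} Here $\log R_m=O(\sqrt{\log N})$ by \eqref{eq:cost}. Apply Claim~\ref{cl:gain} with $\nu=dn$ and $\lambda=\log(8dn/E_m)=O(\log\log N)$. The term $1/n$ is negligible by \eqref{eq:floor}, so
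\[\rho(R_mT)\le\Big(1-\frac c{\log\log N}\Big)\rho.\]

\textit{Case 2: the layers with $m<\delta\le D$ contribute at least $\rho/8$.} The sum of $(\delta/D)^{1/3}$ over these layers is less than $5$. So one of them satisfies
\[E_\delta\ge\frac{\rho}{40}\Big(\frac\delta D\Big)^{1/3}.\]
By \eqref{eq:cost} and \eqref{eq:floor}, $\log R_\delta\le32A\beta/\rho\le\frac14\log N$, so $R_\delta T\le N$. Apply Claim~\ref{cl:gain} with $\nu=A/\delta$ and
\[\lambda=\log\frac{8A}{\delta E_\delta}.\]
We have $1\le\lambda\le\log\big(20(D/\delta)^{4/3}\big)=O\big((D/\delta)^{2/3}\big)$. The decrease of $\rho$ is therefore at least $c\rho\delta/D-1/n$. Since $1/n=o(\rho^2)$, it is at least $c\rho^2\delta$, for a smaller $c$. Using \eqref{eq:cost} again, we obtain
\[\frac1{\rho(R_\delta T)}-\frac1{\rho(T)}\ge c\delta\ge\frac{c}{2\beta}\log R_\delta.\]

Start from the least power of two $T\ge\sqrt N$, and repeatedly replace $T$ by $R_mT$ or $R_\delta T$, according to the case, until $T>N^{3/4}$. In total, $\log T$ increases by at least $\frac14\log N-\log2$.

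By \eqref{eq:floor}, Case 1 occurs $O((\log\log N)^2)$ times, so it accounts for an increase of $o(\log N)$. Since $1/\rho$ is nondecreasing and stays below $\log N/(K\beta)$, Case 2 accounts for an increase of at most $\frac2{cK}\log N$. If $K>16/c$, this is a contradiction. Hence $g(N)\le K\beta/\log N$, which is the Descent Lemma. \qed

\section{Directions for further work}
Theorem~\ref{thm:main} identifies the Kronecker factor of every Arnoux--Rauzy subshift. It does not decide when the subshift is isomorphic to that factor, and we have no criterion for this. It would also be good to know which pairs of lattices $\Gamma_1\subset\Gamma_2$ occur. Theorem~\ref{thm:cyclic} shows that they can differ for every $d\ge3$.

In Theorem~\ref{thm:complexity}, the two bounds are separated by a factor $\exp(O(\log^*n))$, and they meet only along a sparse sequence of lengths. At other lengths our construction guarantees only $\log p(n)\ge n^{1/2-o(1)}$. We do not know whether a uniformly factor-balanced word can stay close to the upper bound for all $n$.

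\section{AI usage statement}
The proofs and the text of this paper were produced by an AI model. They have not been refereed or checked by computer.

\end{document}
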